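\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\let\Re\undefined
\let\Im\undefined
\DeclareMathOperator{\Re}{Re}
\DeclareMathOperator{\Im}{Im}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\arsinh}{arsinh}
\newcommand{\K}{\mathbf K}
\newcommand{\E}{\mathbf E}
\newcommand{\Err}{\mathcal E}

\title{Exact geometric rates of approximation by free knot splines of large degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For a Markov function, the exact geometric rate of best approximation
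by polynomials is due to Bernstein, and that by rational functions to
Gonchar. We solve the corresponding problem for splines with free knots,
when the degree and the number of knots grow proportionally. The rate
comes from an equilibrium problem in an external field, which we solve
explicitly on a curve of genus one. We also find the best rate that
can be reached with a given number of parameters, and show that it is
strictly better than the polynomial rate. The same analysis gives the
norm of Johnson's monosplines of least deviation in terms of complete
elliptic integrals, up to a factor that is polynomial in the degree.
\end{abstract}

\section{Introduction and statement of results}

We study best uniform approximation on an interval by splines whose
knots can be chosen freely. The degree is allowed to grow together with
the number of knots. For analytic functions the convergence is then
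geometric, and our aim is to find its exact rate.

\subsection{Splines with free knots}

A spline of order $m$ with $n$ knots is a function
\begin{equation}\label{spline}
 s(x)=P(x)+\sum_{i=1}^n c_i\,\frac{(x-t_i)_+^{m-1}}{(m-1)!},
 \qquad \deg P\le m-1,
\end{equation}
with real coefficients and real knots $t_i$. It depends on $m+2n$
parameters. For a real continuous function $f$ on a compact interval $I$
we put
\[
 \Err_{m,n}(f)=\inf_s\,\sup_{x\in I}|f(x)-s(x)|,
\]
where $s$ runs through all functions \eqref{spline}.

The two extreme regimes are classical. The case $n=0$ is polynomial
approximation. Here $\Err_{m,0}(x^m)=2^{1-m}$ on $[-1,1]$ by Chebyshev's
theorem, and Bernstein's theorem gives the rate for an analytic function
in terms of its largest ellipse of analyticity. For fixed $m$ and
$n\to\infty$ the error for a smooth function is of order $n^{-m}$, see
\cite{DeV98}. In that regime free knot splines are closely related to
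rational functions \cite{Pet88}, but the constants in the comparison
depend on $m$.

Less is known in between. Johnson \cite{Joh60} proved that $x^m$ has a
unique best approximation of the form \eqref{spline}, and that the error
equioscillates. This error is the \emph{monospline of least deviation},
the spline analogue of the Chebyshev polynomial, see also
\cite[Chapter VIII]{Bra86}. DeVore and Scherer \cite{DS80} let the degree
grow and found the root-exponential rate of piecewise polynomial
approximation at an endpoint singularity; see \cite{Huy26} for a recent
comparison with rational approximation. For functions that are analytic
on the whole interval, exact rates of rational approximation were
obtained by Gonchar \cite{Gon78} and by Gonchar and Rakhmanov
\cite{GR87}. To our knowledge the corresponding question for
\eqref{spline}, with $m$ and $n$ of the same order, has remained open even
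for $x^m$ and $1/x$.

We treat two settings at once, and label them by $\tau\in\{0,1\}$:
\begin{equation}\label{cases}
\begin{aligned}
 \tau=0:&\quad I=[-1,1], && h=1,\\
 \tau=1:&\quad I=[a,b]\ \text{ with } 0<a<b, && h=\tfrac12\log(b/a).
\end{aligned}
\end{equation}
The first is suited to $x^m$ and $e^x$. The second is suited to
functions whose nearest singularity is at the origin.

\subsection{The rate function}

The external field is the even function
\begin{equation}\label{phi}
 \varphi(x)=1+\int_0^1\log|x+i\tau c|\,dc .
\end{equation}
For $x>0$ we have $\varphi'(x)=1/x$ if $\tau=0$, and
$\varphi'(x)=\arctan(1/x)$ if $\tau=1$. In both cases $\varphi'$ is
decreasing on $(0,\infty)$ and $1/(1+x)\le\varphi'(x)\le 1/x$.

For $0<\alpha<\beta$ we write
\[
 \rho(x)=\sqrt{\left|(x^2-\alpha^2)(x^2-\beta^2)\right|},\qquad
 \kappa=\frac{\alpha}{\beta},\qquad \kappa'=\sqrt{1-\kappa^2}.
\]
We use $\K$ and $\E$ for the complete elliptic integrals of the first and
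second kind with modulus $\kappa$, and $\K'$ for the integral of the
first kind with modulus $\kappa'$.

\begin{definition}\label{def:rate}
Given $\alpha>0$, let $\beta>\alpha$ be the solution of
\begin{equation}\label{endpoint}
 \frac2\pi\int_\beta^\infty\frac{x\varphi'(x)}{\rho(x)}\,dx=h,
\end{equation}
and let
\begin{equation}\label{Sdef}
 S(Z)=\frac2\pi\int_\beta^\infty\frac{x\varphi'(x)}{\rho(x)}\,\frac{dx}{x^2-Z},
 \qquad Z\in\mathbb C\setminus[\beta^2,\infty).
\end{equation}
We define
\begin{equation}\label{gammaLambda}
 \gamma=\frac2\pi\int_0^\alpha\rho(x)S(x^2)\,dx,\qquad
 \Lambda=\varphi(\beta)-\int_\alpha^\beta\rho(x)S(x^2)\,dx .
\end{equation}
\end{definition}

\begin{proposition}\label{prop:rate}
\begin{enumerate}
\item[\rm (a)] Equation \eqref{endpoint} has exactly one solution
$\beta>\alpha$. As $\alpha$ increases from $0$ to $\infty$, the number
$\gamma$ increases from $0$ to $\infty$, and $\kappa$ increases from $0$
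to $1$.
\item[\rm (b)] Considered as a function of $\gamma$, the rate
$\Lambda=\Lambda(\gamma)$ is smooth and
\begin{equation}\label{slope}
 \Lambda'(\gamma)=\frac{\pi\K'}{2\K}.
\end{equation}
Thus $\Lambda$ is increasing and strictly concave, with
$\Lambda'(0+)=+\infty$ and $\Lambda'(\infty)=0$.
\item[\rm (c)] If $\tau=1$, then
$\displaystyle\Lambda(0+)=\log\frac{\sqrt b+\sqrt a}{\sqrt b-\sqrt a}$.
\item[\rm (d)] If $\tau=0$, then $\Lambda(0+)=\log2$ and
\begin{equation}\label{explicit}
 \gamma=\frac{2\K}{\pi^2}\left(2\E-\kappa'^2\K\right)-\frac12,\qquad
 \Lambda=\log\frac{2\sqrt\kappa\,\K}{\pi}
   +\frac{\K'}{\pi}\left(2\E-\kappa'^2\K\right).
\end{equation}
\end{enumerate}
\end{proposition}

The limits in (c) and (d) are the rates of Bernstein and Chebyshev. The
proposition is proved in Sections \ref{sec:g} and \ref{sec:rate}.

\subsection{Asymptotic formula for the error}

For real $f\in C^m(I)$ we put
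\begin{equation}\label{wdef}
 w(x)=\frac{x^{\tau m}f^{(m)}(x)}{m!}.
\end{equation}

\begin{theorem}\label{thm:main}
Let $I$ be as in \eqref{cases} and let $\Gamma\subset(0,\infty)$ be
compact. There are constants $C$ and $m_0$ such that the following hold
whenever $m\ge m_0$, $n/m\in\Gamma$ and $f\in C^m(I)$.
\begin{enumerate}
\item[\rm (a)] If $f^{(m)}$ has no zeros on $I$, then
\[
 m^{-C}e^{-m\Lambda(2n/m)}\min_I|w|\ \le\ \Err_{m,n}(f)\ \le\
 m^{C}e^{-m\Lambda(2n/m)}\max_I|w| .
\]
\item[\rm (b)] Without any condition on the sign of $f^{(m)}$,
\[
 \Err_{m,n}(f)\le m^{C}e^{-m\Lambda(n/m)}\max_I|w| .
\]
\end{enumerate}
\end{theorem}

By a \emph{Markov function} we mean a function
\begin{equation}\label{markov}
 f(x)=\int\frac{d\mu(t)}{x-t},\qquad
 0\in\supp(\mu)\subset(-\infty,0],
\end{equation}
where $\mu$ is a positive measure with $\int(1+|t|)^{-1}d\mu(t)<\infty$.

\begin{corollary}\label{cor:examples}
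Let $m,n\to\infty$ with $2n/m\to\gamma\in(0,\infty)$.
\begin{enumerate}
\item[\rm (a)] On $[-1,1]$, with $\Lambda$ given by \eqref{explicit},
\[
 \Err_{m,n}(x^m)=m^{\mathcal O(1)}e^{-m\Lambda(2n/m)},\qquad
 \Err_{m,n}(e^x)=\frac{m^{\mathcal O(1)}}{m!}\,e^{-m\Lambda(2n/m)} .
\]
\item[\rm (b)] On $[a,b]$, every Markov function satisfies
\[
 \lim \Err_{m,n}(f)^{1/m}=e^{-\Lambda(\gamma)} .
\]
The same is true for $\log x$, and for $x^\sigma$ with real
$\sigma\notin\{0,1,2,\ldots\}$.
\end{enumerate}
\end{corollary}

The first formula in (a) gives the norm of Johnson's monospline. In (b)
the rate depends on $\mu$ only through the right endpoint of its support.
This differs from rational approximation, where the whole support plays
a role.

\subsection{The best rate for a given number of parameters}

We may also optimize over the order. Let
\[
 \Err_N^*(f)=\min\{\Err_{m,n}(f) : m\ge1,\ n\ge0,\ m+2n\le N\}.
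\]

\begin{theorem}\label{thm:optimal}
Let $\tau=1$ and $I=[a,b]$.
\begin{enumerate}
\item[\rm (a)] The equation $(1+\gamma)\Lambda'(\gamma)=\Lambda(\gamma)$
has a unique solution $\gamma_*>0$. If $\kappa_*$ is the corresponding
modulus, then every Markov function satisfies
\begin{equation}\label{optrate}
 \lim_{N\to\infty}\Err^*_N(f)^{1/N}
 =\exp\left(-\frac{\pi\K'(\kappa_*)}{2\K(\kappa_*)}\right)
 <\frac{\sqrt b-\sqrt a}{\sqrt b+\sqrt a}.
\end{equation}
\item[\rm (b)] If $f$ is real on $I$ and analytic in the disk $|z-b|<b$,
then
\[
 \limsup_{N\to\infty}\Err^*_N(f)^{1/N}
 <\frac{\sqrt b-\sqrt a}{\sqrt b+\sqrt a}.
\]
\end{enumerate}
\end{theorem}

If the function in (b) is singular at the origin, then the right-hand
side is equal to $\limsup_N\Err_{N,0}(f)^{1/N}$ by Bernstein's theorem.
For all such functions, splines therefore have a strictly better
geometric rate than polynomials, even though every knot is counted as
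two parameters.

\begin{remark}
We do not determine the power of $m$ in Theorem \ref{thm:main}. If
$f^{(m)}$ changes sign, as it typically does when the nearest
singularities are not real, we only have the upper bound in part (b) of
that theorem, and we do not claim that it is sharp.
\end{remark}

\subsection{Eigenvalues and an equilibrium measure in an external field}

Let $J=[-h,h]$, and let $W_0^m$ be the space of functions on $J$ with $m$
derivatives in $L^2$ that vanish at $\pm h$ together with their first
$m-1$ derivatives. We extend these functions by zero outside $J$. With
$D=d/dy$ we put
\[
 L_m=\prod_{k=1}^m(D+\tau k).
\]
Let $0<\lambda_{m,1}\le\lambda_{m,2}\le\cdots$ be the min-max values of
$\|L_mH\|_2/\|H\|_2$ on $W_0^m$. Their squares are the eigenvalues of
\begin{equation}\label{bvp}
 L_m^*L_mH=\lambda^2H,\qquad H^{(k)}(\pm h)=0\quad\text{for }0\le k\le m-1 .
\end{equation}

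\begin{theorem}\label{thm:eig}
As $m\to\infty$ we have
\[
 \lambda_{m,j+1}=m!\,m^{\mathcal O(1)}e^{m\Lambda(j/m)},
\]
uniformly for $j/m$ in compact subsets of $(0,\infty)$.
\end{theorem}

\begin{remark}
For $\tau=0$, the number $1/\lambda_{m,j+1}$ is the Kolmogorov width of
dimension $m+j$ of the class $\{f:\|f^{(m)}\|_2\le1\}$ in $L^2(-1,1)$,
see \cite{Kol36,Pin85}. So \eqref{explicit} also gives these widths when
the smoothness is proportional to the dimension. The behavior of
$\lambda_{m,1}$ as $m\to\infty$ was found by B\"ottcher and Widom
\cite{BW07}. A quotient of elliptic integrals as in \eqref{slope} occurs
in Widom's work \cite{Wid64} on a fixed convolution kernel with an
exponentially decaying Fourier transform.
\end{remark}

The function $\Lambda$ enters the proof of Theorem \ref{thm:eig} as the
constant in an equilibrium problem on the two plates
\[
 \Delta_0=[-\alpha,\alpha],\qquad
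 \Delta_1=(-\infty,-\beta]\cup[\beta,\infty).
\]

\begin{theorem}\label{thm:equil}
Let $\gamma>0$, and let $\alpha$ and $\beta$ be the corresponding
endpoints. There is a continuous subharmonic function $u$ on $\mathbb C$
with $u(z)=u(-z)=u(\overline z)$ and
\begin{equation}\label{ugrowth}
 u(z)=h|\Im z|-\log|z|+\mathcal O(1)\quad\text{as }z\to\infty,
\end{equation}
such that the following hold.
\begin{enumerate}
\item[\rm (a)] The Riesz measure $\nu$ of $u$ has support
$\Delta_0\cup\Delta_1$, and $\nu(\Delta_0)=\gamma$. It has a density that
is bounded, locally uniformly in $\gamma$, and that tends to $h/\pi$ at
infinity.
\item[\rm (b)] We have
\begin{equation}\label{EL}
 u\ \begin{cases}=0&\text{on }\Delta_0,\\ \le0&\text{on }\mathbb R,\end{cases}
 \qquad\qquad
 u+\varphi\ \begin{cases}=\Lambda&\text{on }\Delta_1,\\
 \le\Lambda&\text{on }\mathbb R.\end{cases}
\end{equation}
\end{enumerate}
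\end{theorem}

\subsection{Overview}

In Section \ref{sec:g} we construct $u$ as the real part of a
$g$-function on the elliptic curve $R^2=(z^2-\alpha^2)(z^2-\beta^2)$.
There are two formulas for $g'$. Each gives the positivity of $\nu$ on
one plate and one of the inequalities in \eqref{EL}. Section
\ref{sec:rate} deals with the dependence on $\gamma$.

Theorem \ref{thm:eig} is proved in Section \ref{sec:eig}. After a Fourier
transform we test the min-max principle on spaces of entire functions
with prescribed zeros. Zeros on $\Delta_0$ give the lower bound, and
zeros on $\Delta_1$ give the upper bound. This use of prescribed zeros is
familiar from the theory of widths of analytic functions \cite{FM80}, and
the discretization of potentials is standard, see \cite{ST97}.

In Section \ref{sec:splines} we compare $\Err_{m,n}$ with the eigenvalues
of index about $2n$. This rests on the classical duality between
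monosplines and quadrature formulas \cite{Bra86}, and on Gaussian
quadrature for Chebyshev systems. The remaining proofs are in Section
\ref{sec:final}.

\section{The $g$-function}\label{sec:g}

\subsection{The endpoints}\label{sec:endpoints}

Put $\delta=\beta^2-\alpha^2$ and
$x(s)=(\alpha^2+\delta\cosh^2s)^{1/2}$. Then $x\,dx/\rho(x)=ds$, so that
\eqref{endpoint} becomes
\begin{equation}\label{endpoint2}
 \frac2\pi\int_0^\infty\varphi'(x(s))\,ds=h .
\end{equation}
The left-hand side is strictly decreasing in $\alpha\ge0$ and in
$\delta>0$. It tends to $\infty$ as $\delta\to0$, and to $0$ as
$\delta\to\infty$. Hence there is a unique solution $\delta(\alpha)$. It
is continuous and decreasing on $[0,\infty)$, and it is smooth for
$\alpha>0$ by the implicit function theorem. Therefore
$\kappa^2=\alpha^2/(\alpha^2+\delta)$ increases from $0$ to $1$. With
$\beta_0=\delta(0)^{1/2}$ we also have
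\begin{equation}\label{betabound}
 \beta^2\le\alpha^2+\beta_0^2 .
\end{equation}

\subsection{Two formulas for $g'$}

Let $R(z)=\big((z^2-\alpha^2)(z^2-\beta^2)\big)^{1/2}$ be the branch in
the upper half plane with $R(z)\sim z^2$ at infinity. Its boundary values
are
\begin{equation}\label{Rvalues}
 R=\rho\ \text{ on }\Delta_1,\qquad R=-\rho\ \text{ on }\Delta_0,\qquad
 R=\pm i\rho\ \text{ on }\pm(\alpha,\beta),
\end{equation}
and $R<0$ on the positive imaginary axis. We define
\begin{equation}\label{gdef}
 g(z)=i\int_0^zR(\zeta)S(\zeta^2)\,d\zeta,\qquad \Im z>0 .
\end{equation}
We extend $\varphi'$ off the real line by
$\varphi'(z)=\int_0^1z(z^2+\tau^2c^2)^{-1}dc$.

\begin{lemma}\label{lem:second}
For $Z\in\mathbb C\setminus[-\tau^2,\alpha^2]$ let
\begin{equation}\label{Tdef}
 T(Z)=\frac2\pi\int_0^\alpha\frac{x\varphi'(x)}{\rho(x)}\,\frac{dx}{Z-x^2}
 +\int_0^1\frac{\tau c}{|R(i\tau c)|}\,\frac{dc}{Z+\tau^2c^2}.
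\end{equation}
Then for $\Im z>0$ and $z\notin[0,i\tau]$,
\begin{equation}\label{twoformulas}
 g'(z)=iR(z)S(z^2)=-\varphi'(z)-iR(z)T(z^2).
\end{equation}
Moreover, $R(z)T(z^2)=h+\mathcal O(z^{-2})$ as $z\to\infty$.
\end{lemma}

\begin{proof}
For $c\ge0$ let $\psi(\zeta)=\zeta/(\zeta^2+c^2)$. We apply the residue
theorem in the upper half plane to
\[
 \frac{\zeta\psi(\zeta)}{R(\zeta)(\zeta^2-z^2)} .
\]
By \eqref{Rvalues} the integrals over the two gaps cancel. The poles are
at $z$ and, if $c>0$, at $ic$. After division by $\pi$ we find
\[
 \frac2\pi\int_\beta^\infty\frac{x\psi(x)\,dx}{\rho(x)(x^2-z^2)}
 +\frac2\pi\int_0^\alpha\frac{x\psi(x)\,dx}{\rho(x)(z^2-x^2)}
 =\frac{i\psi(z)}{R(z)}-\frac{c}{|R(ic)|(z^2+c^2)} .
\]
Replace $c$ by $\tau c$ and integrate over $0\le c\le1$. The result is
$S(z^2)+T(z^2)=i\varphi'(z)/R(z)$, which is \eqref{twoformulas}.

The product $R(z)T(z^2)$ is an analytic function of $z^{-2}$ near
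infinity. By \eqref{endpoint} and dominated convergence,
$y^2S(-y^2)\to h$ as $y\to+\infty$. Thus $g'(iy)\to-ih$, and
\eqref{twoformulas} shows that the product has the value $h$ at infinity.
\end{proof}

\subsection{Proof of Theorem \ref{thm:equil}}

We work with an arbitrary $\alpha>0$. That every $\gamma>0$ arises in
this way is shown in Section \ref{sec:rate}.

\begin{proof}
The first formula in \eqref{twoformulas} shows that $g'$ extends
continuously to $(-\beta,\beta)$, and the second one shows this for
$\mathbb R\setminus\Delta_0$. Put $u=\Re g$ in the closed upper half
plane, and $u(\overline z)=u(z)$. Since
$g'(-\overline z)=-\overline{g'(z)}$, the function $u$ is even. By Lemma
\ref{lem:second} we have $g'(z)=-ih-1/z+\mathcal O(z^{-2})$, which gives
\eqref{ugrowth}.

Note that $S(x^2)>0$ for $|x|<\beta$, and $T(x^2)>0$ for $|x|>\alpha$.
From \eqref{Rvalues} and \eqref{twoformulas} we get
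\begin{equation}\label{gvalues}
 g'(x)=\begin{cases}
 -i\rho(x)S(x^2), & 0\le x<\alpha,\\
 -\rho(x)S(x^2)=-\varphi'(x)+\rho(x)T(x^2), & \alpha<x<\beta,\\
 -\varphi'(x)-i\rho(x)T(x^2), & x>\beta .
 \end{cases}
\end{equation}
The function $u$ is harmonic off the real line, and $\frac1{2\pi}$ times
its distributional Laplacian has the density $-\frac1\pi\Im g'(x)$ on the
real line. By \eqref{gvalues} this density is positive in the interior of
the two plates and zero in the gaps. So $u$ is subharmonic. The density
is continuous in $(x,\alpha)$, and it tends to $h/\pi$ at infinity,
locally uniformly in $\alpha$. Its integral over $\Delta_0$ is $\gamma$
by \eqref{gammaLambda}. This proves (a).

Taking real parts in \eqref{gvalues}, we see that $u=0$ on $[0,\alpha]$
and that $u$ decreases on $[\alpha,\infty)$. We also see that $u+\varphi$
increases on $(0,\beta]$ and is constant on $[\beta,\infty)$. The
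constant is $u(\beta)+\varphi(\beta)$, which is $\Lambda$ by
\eqref{gammaLambda}. This proves (b).
\end{proof}

\section{Proof of Proposition \ref{prop:rate}}\label{sec:rate}

\subsection{Proof of parts (a) and (b)}

The statements about $\beta$ and $\kappa$ were proved in Section
\ref{sec:endpoints}. We write $\partial_\alpha$ for the derivative at
fixed $z$, with $\beta=\beta(\alpha)$.

\begin{lemma}\label{lem:derivative}
We have $\partial_\alpha\big(R(z)S(z^2)\big)=A/R(z)$, where
\begin{equation}\label{Adef}
 A=\alpha(\beta^2-\alpha^2)S(\alpha^2)
 =\frac{2\alpha}{\pi}\int_0^\infty\frac{\varphi'(x(s))}{\cosh^2s}\,ds>0 .
\end{equation}
\end{lemma}

\begin{proof}
The substitutions $x=\beta/\sin\theta$ in \eqref{Sdef} and
$x=\alpha\sin\theta$ in \eqref{Tdef} show that $S$ and $T$ depend
smoothly on $\alpha$ away from their cuts. By \eqref{twoformulas},
\[
 R\,\partial_\alpha(RS)
 =\tfrac12\partial_\alpha(R^2)\,S+R^2\,\partial_\alpha S
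 =-\tfrac12\partial_\alpha(R^2)\,T-R^2\,\partial_\alpha T .
\]
Here $R^2$ is a polynomial in $Z=z^2$. The middle expression is analytic
for $Z\notin[\beta^2,\infty)$, and the last one for
$Z\notin[-\tau^2,\alpha^2]$. So they define an entire function of $Z$.
The value of $RT$ at infinity does not depend on $\alpha$, so that
$\partial_\alpha(RT)=\mathcal O(1/Z)$ and the entire function is bounded.
Hence it is constant. Evaluating the middle expression at $Z=\alpha^2$ we
obtain \eqref{Adef}.
\end{proof}

By the lemma and \eqref{Rvalues}, the derivative
$\partial_\alpha\big(\rho(x)S(x^2)\big)$ is $A/\rho(x)$ on $(0,\alpha)$
and $-A/\rho(x)$ on $(\alpha,\beta)$. These functions are integrable. By
\eqref{gvalues}, $\rho(x)S(x^2)$ has the value $0$ at $x=\alpha$ and the
limit $\varphi'(\beta)$ at $x=\beta$. When we differentiate
\eqref{gammaLambda}, the terms that come from the endpoints therefore
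cancel, and
\begin{equation}\label{derivs}
 \frac{d\gamma}{d\alpha}=\frac{2A}{\pi}\int_0^\alpha\frac{dx}{\rho(x)}
 =\frac{2A\K}{\pi\beta},\qquad
 \frac{d\Lambda}{d\alpha}=A\int_\alpha^\beta\frac{dx}{\rho(x)}
 =\frac{A\K'}{\beta}.
\end{equation}
Thus $\gamma$ is strictly increasing, and \eqref{slope} holds.

As $\alpha\to0$ we have $\beta\to\beta_0>0$. Then $S$ stays bounded on
$[0,\alpha^2]$, and $\gamma\to0$. For large $\alpha$ we use
$x\varphi'(x)\le1$ in \eqref{endpoint} to get $h\le2\K/(\pi\beta)$, so
that $d\gamma/d\alpha\ge hA$. Since $x(s)\le2\beta$ for $0\le s\le1$, we
find from \eqref{Adef} that
\[
 A\ge\frac{2\tanh 1}{\pi}\,\frac{\alpha}{1+2\beta}.
\]
By \eqref{betabound} this is bounded away from zero for $\alpha\ge1$.
Hence $\gamma\to\infty$ as $\alpha\to\infty$. The remaining claims in (b)
hold because $\K'/\K$ decreases from $\infty$ to $0$ as $\kappa$ goes
from $0$ to $1$. \qed

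\subsection{Proof of part (c)}

Let $\tau=1$. We have $h=\lim_{Z\to\infty}ZT(Z)$ by Lemma
\ref{lem:second}. As $\alpha\to0$ the first integral in \eqref{Tdef}
disappears, and
\[
 h=\int_0^1\frac{dc}{\sqrt{c^2+\beta_0^2}}=\arsinh\frac1{\beta_0}.
\]
By \eqref{gvalues} we have
$\Lambda=\varphi(\alpha)+\int_\alpha^\beta\rho(x)T(x^2)\,dx$, where the
integrand lies between $0$ and $\varphi'(x)\le\pi/2$. Since
$\varphi(0)=0$, dominated convergence gives
\begin{align*}
 \Lambda(0+)&=\int_0^1\!\int_0^{\beta_0}
 \frac{x\sqrt{\beta_0^2-x^2}}{(x^2+c^2)\sqrt{c^2+\beta_0^2}}\,dx\,dc\\
 &=\int_0^1\left(\arsinh\frac{\beta_0}{c}
 -\frac{\beta_0}{\sqrt{c^2+\beta_0^2}}\right)dc=\arsinh\beta_0 .
\end{align*}
With $\beta_0=1/\sinh h$ this is $\log\coth(h/2)$. Part (c) follows, as
$e^h=\sqrt{b/a}$. \qed

\subsection{Proof of part (d)}

Let $\tau=0$. The substitution $x=\beta/\sin\theta$ in \eqref{endpoint}
and in $S(\alpha^2)$ gives
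\[
 \beta=\frac{2\K}{\pi},\qquad \alpha=\frac{2\kappa\K}{\pi},\qquad
 A=\frac{2(\E-\kappa'^2\K)}{\pi\kappa}.
\]
We use the standard formulas
\[
 \frac{d\K}{d\kappa}=\frac{\E-\kappa'^2\K}{\kappa\kappa'^2},\qquad
 \frac{d\E}{d\kappa}=\frac{\E-\K}{\kappa},\qquad
 \frac{d}{d\kappa}\frac{\K'}{\K}=-\frac{\pi}{2\kappa\kappa'^2\K^2}.
\]
Together with \eqref{derivs} they yield
\[
 \frac{d\gamma}{d\kappa}
 =\frac{4\E(\E-\kappa'^2\K)}{\pi^2\kappa\kappa'^2}
 =\frac{d}{d\kappa}\left[\frac{2\K}{\pi^2}(2\E-\kappa'^2\K)\right].
\]
Since $\gamma\to0$ as $\kappa\to0$, the first formula in \eqref{explicit}
follows. That formula in turn shows that
\[
 \frac{d}{d\kappa}\log(\sqrt\kappa\,\K)
 =\frac{2\E-\kappa'^2\K}{2\kappa\kappa'^2\K}
 =-\left(\gamma+\frac12\right)\frac{d}{d\kappa}\frac{\pi\K'}{2\K}.
\]
In view of \eqref{slope}, the function
\begin{equation}\label{candidate}
 \log\frac{2\sqrt\kappa\,\K}{\pi}
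 +\left(\gamma+\frac12\right)\frac{\pi\K'}{2\K}
\end{equation}
thus has the same derivative as $\Lambda$. It tends to $\log2$ as
$\kappa\to0$, because $\K'=\log(4/\kappa)+o(1)$.

On the other hand, $\beta\to1$ and
$\rho(x)S(x^2)\to(1-\sqrt{1-x^2})/x$ as $\alpha\to0$. The convergence is
bounded, since $S$ is bounded near $0$ and $\rho(x)S(x^2)\le1/x$ in the
gap. Hence
\[
 \Lambda(0+)=1-\int_0^1\frac{1-\sqrt{1-x^2}}{x}\,dx=\log2 .
\]
So $\Lambda$ is equal to \eqref{candidate}, which is the second formula
in \eqref{explicit}. \qed

\section{Proof of Theorem \ref{thm:eig}}\label{sec:eig}

We apply Theorem \ref{thm:equil} with $\gamma=j/m$, which stays in a
compact subset of $(0,\infty)$. In this section $m\ge2$, and $C$ denotes
constants that depend only on that compact set and on $h$.

\subsection{The Fourier transform}

For $H\in W_0^m$, which we allow to be complex valued, let
\[
 F(z)=\int_JH(y)e^{-imzy}\,dy .
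\]
By the Paley--Wiener theorem, these $F$ are exactly the entire functions
of exponential type at most $mh$ with $z^mF\in L^2(\mathbb R)$. By
Plancherel's theorem,
\begin{equation}\label{rayleigh}
 \frac{\|L_mH\|_2}{\|H\|_2}=m!\,\frac{\|pF\|_2}{\|F\|_2},\qquad
 p(z)=\frac1{m!}\prod_{k=1}^m(mz+i\tau k).
\end{equation}
For real $x$, the function $c\mapsto\log|x+i\tau c|$ is nondecreasing,
and it increases by at most $\log(1/c)$ on $[c,1]$. Comparing the sum
over $c=k/m$ with the integral in \eqref{phi}, and using Stirling's
formula, we find
\begin{equation}\label{pbound}
 m^{-C}e^{m\varphi(x)}\le|p(x)|\le m^Ce^{m\varphi(x)},
 \qquad x\in\mathbb R .
\end{equation}
We also use that a function of exponential type at most $mh$ in
$L^2(\mathbb R)$ satisfies
\begin{equation}\label{nikolskii}
 \|F\|_\infty\le\sqrt{mh/\pi}\,\|F\|_2 ,
\end{equation}
where the norms are taken on the real line.

\subsection{Discretization of the equilibrium measure}

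Put
\[
 U_0(z)=\int_{\Delta_0}\log|z-t|\,d\nu(t),\qquad
 U_1(z)=\int_\beta^\infty\log\left|1-\frac{z^2}{t^2}\right|d\nu(t).
\]
The function $U_0+U_1-u$ is harmonic in $\mathbb C$, even, and bounded
above by a multiple of $1+|z|$. It is therefore constant, say
$u=U_0+U_1+c_0$. In particular $u-U_0$ is harmonic off $\Delta_1$. Since
the density of $\nu$ is bounded,
\begin{equation}\label{shift}
 U_k(x+i/m)\le U_k(x)+C/m,\qquad x\in\mathbb R,\quad k=0,1 .
\end{equation}

\begin{lemma}\label{lem:discrete}
\begin{enumerate}
\item[\rm (a)] There is a polynomial $Q$ of degree $j$ with simple zeros
in $\Delta_0$, such that $|Q|\le m^Ce^{mU_0}$ on $\mathbb R$ and
$|Q|\ge C^{-1}e^{mU_0}$ on $\Delta_1$.
\item[\rm (b)] There is an entire function $\Omega$ of exponential type
at most $mh$, such that
\[
 |\Omega(x)|\le\frac{m^C}{1+|x|}\,e^{m(u-U_0)(x)}\ \text{ on }\mathbb R,
 \qquad
 |\Omega|\ge C^{-1}e^{m(u-U_0)}\ \text{ on }\Delta_0 .
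\]
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $Q$ be the monic polynomial whose zeros $x_1,\dots,x_j$ in
$\Delta_0$ satisfy $\nu([-\alpha,x_k])=k/m$. The counting function of the
zeros differs from the distribution function of $m\nu|_{\Delta_0}$ by at
most $1$, and the total masses agree. Integration by parts shows that
$\big|\log|Q(z)|-mU_0(z)\big|$ is at most the total variation of
$t\mapsto\log|z-t|$ on $\Delta_0$. This variation is at most $C$ for
$z\in\Delta_1$, and at most $C\log m$ for $\Im z=1/m$. Part (a) follows
from $|Q(x)|\le|Q(x+i/m)|$ and \eqref{shift}.

(b) Define $s_k$ for $k\ge1$ by $\nu([\beta,s_k])=k/m$, and let
\[
 \Omega_M(z)=e^{mc_0}\prod_{k>M}\left(1-\frac{z^2}{s_k^2}\right).
\]
As in part (a), $\big|\log|\Omega_0(z)|-m(u-U_0)(z)\big|$ is at most the
total variation of $t\mapsto\log|1-z^2/t^2|$ on $[\beta,\infty)$. For
$z\in\Delta_0$ this variation is at most $C$. In general the function has
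at most two intervals of monotonicity, because $|1-z^2/t^2|^2$ is
quadratic in $t^{-2}$. We also have
\begin{equation}\label{factor}
 \frac{|\Im z|}{|z|}\le\left|1-\frac{z^2}{t^2}\right|
 \le1+\frac{|z|^2}{\beta^2},\qquad t\ge\beta .
\end{equation}
So there is a constant $C_1$ with
\[
 |\Omega_0(z)|\le\big(m(2+|z|)\big)^{C_1}e^{m(u-U_0)(z)},
 \qquad|\Im z|\ge1/m .
\]

Fix $M$ with $2M\ge C_1+1$ and take $\Omega=\Omega_M$. The numbers
$s_1,\dots,s_M$ are bounded. By \eqref{factor}, each of the $M$ omitted
factors has modulus at least $(1+|z|)^2/(Cm)$ when $|\Im z|\ge1/m$. Hence
$|\Omega(z)|\le m^C(1+|z|)^{-1}e^{m(u-U_0)(z)}$ for such $z$. Since
$|\Omega(x+iy)|$ increases with $|y|$, the bound on the type follows from
\eqref{ugrowth}, and the upper bound on $\mathbb R$ follows from
\eqref{shift}. On $\Delta_0$ the omitted factors are at most $1$, which
gives the lower bound.
\end{proof}

\subsection{The lower bound}

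The functions $F$ that vanish at the zeros of $Q$ form a subspace of
codimension at most $j$. Take such an $F$ with $\|pF\|_2=1$. The function
\[
 v=\log|F/Q|-m(u-U_0)
\]
is upper semicontinuous on $\mathbb C$ and subharmonic off $\Delta_1$. We
apply \eqref{nikolskii} to $pF$, and then use \eqref{pbound}, \eqref{EL}
and Lemma \ref{lem:discrete}(a), to obtain
\begin{equation}\label{vbound}
 v\le-m\Lambda+C\log m
\end{equation}
on $\Delta_1$. In particular $v$ is bounded above on $\mathbb R$.

Since $|F(z)|e^{-mh|\Im z|}$ is bounded, \eqref{ugrowth} shows that
$v(z)\le\mathcal O(\log|z|)$ at infinity. By the Phragm\'en--Lindel\"of
principle in the two half planes, $v$ is bounded above on $\mathbb C$.
The extended maximum principle in $\mathbb C\setminus\Delta_1$ then shows
that \eqref{vbound} holds everywhere.

With the upper bound for $Q$ we conclude that
$|F|\le m^Ce^{-m\Lambda}e^{mu}$ on $\mathbb R$. By \eqref{EL} and
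$\varphi(x)\ge\log|x|$ we have $\int e^{2mu}dx\le\int e^{2u}dx\le C$.
Thus $\|F\|_2\le m^Ce^{-m\Lambda}$. The max-min principle and
\eqref{rayleigh} give
\[
 \lambda_{m,j+1}\ge m!\,m^{-C}e^{m\Lambda}.
\]

\subsection{The upper bound}

Consider the space of functions $F=q\Omega$, where $q$ is a polynomial of
degree at most $j$. It has dimension $j+1$. Since $m\nu(\Delta_0)=j$, the
function $\log|q|-mU_0$ is subharmonic off $\Delta_0$ and bounded above
at infinity. Using the maximum principle, Lemma \ref{lem:discrete}(b) and
$u=0$ on $\Delta_0$, we get
\[
 |q|e^{-mU_0}\le\max_{\Delta_0}|q|e^{-mU_0}\le C\max_{\Delta_0}|F|
 \qquad\text{on }\mathbb C .
\]
Together with \eqref{pbound}, Lemma \ref{lem:discrete}(b) and \eqref{EL},
this gives for real $x$
\[
 |p(x)F(x)|\le\frac{m^Ce^{m(u+\varphi)(x)}}{1+|x|}\max_{\Delta_0}|F|
 \le\frac{m^Ce^{m\Lambda}}{1+|x|}\max_{\Delta_0}|F| .
\]
So $pF\in L^2(\mathbb R)$, and $F$ is the transform of an element of
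$W_0^m$. By \eqref{nikolskii} we have
$\|pF\|_2\le m^Ce^{m\Lambda}\|F\|_2$. The min-max principle gives
$\lambda_{m,j+1}\le m!\,m^Ce^{m\Lambda}$, and Theorem \ref{thm:eig} is
proved. \qed

\section{From eigenvalues to splines}\label{sec:splines}

In this section we prove the following non-asymptotic estimates.

\begin{proposition}\label{prop:transfer}
There is a constant $C$, depending only on $I$, such that the following
hold for $f\in C^m(I)$.
\begin{enumerate}
\item[\rm (a)] If $m\ge1$, $n\ge0$ and $f^{(m)}$ has no zeros, then
\[
 \Err_{m,n}(f)\ge C^{-1}\,m!\,\lambda_{m,2n+1}^{-1-1/(2m)}\,\min_I|w| .
\]
\item[\rm (b)] If $m\ge3$ and $n\ge2$, then
\[
 \Err_{m,n}(f)\le C\,m!\,\lambda_{m-2,r}^{-1}\,\max_I|w|
\]
with $r=n-1$. If $f^{(m)}$ has no zeros, then we may take $r=2n$.
\end{enumerate}
\end{proposition}

\subsection{Preliminaries}

We need two classical theorems. The operator $L_m^*L_m$ is $(-1)^m$ times
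a product of $2m$ real first order operators $D+c$. The Green's function
of \eqref{bvp} is therefore an oscillation kernel, and the theorem of
Kellogg, Gantmacher and Krein applies, see \cite[Chapter 10]{Kar68} and
\cite{GK02,Pin96}. It gives the following.

\begin{itemize}
\item[(O)] A nontrivial real linear combination of the first $r$
eigenfunctions of \eqref{bvp} has at most $r-1$ zeros in $(-h,h)$, where
a zero without change of sign is counted twice.
\end{itemize}

An $r$-dimensional space of real continuous functions on $J$ is a
\emph{Chebyshev space} if its nonzero elements have at most $r-1$ zeros.
The second theorem is Krein's generalization of Gaussian quadrature, see
\cite[Chapter II]{KS66}.

\begin{itemize}
\item[(G)] For a Chebyshev space of dimension $2n$ on $J$ and a positive
continuous weight, there is a quadrature formula with $n$ nodes and
positive coefficients that is exact on the space.
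\end{itemize}

If $\tau=0$ we put $x=y$. If $\tau=1$ we rescale so that $ab=1$, which
changes neither $\Err_{m,n}$ nor the range of $w$, and we put $x=e^y$. In
both cases $x\in I$ corresponds to $y\in J$, and we view $w$ also as a
function of $y$. For $H\in W_0^m$ let $G(x)=x^{\tau(m-1)}H(y)$. Then
\[
 G^{(m)}(x)\,dx=(M_mH)(y)\,dy,\qquad M_m=\prod_{k=0}^{m-1}(D+\tau k).
\]
Knots outside the interior of $I$ only contribute polynomials on $I$. For
a spline \eqref{spline} with knots $t_i\in I$, corresponding to
$y_i\in J$, we integrate by parts $m$ times and obtain
\begin{equation}\label{duality}
 \frac{(-1)^m}{m!}\int_I(f-s)\,G^{(m)}\,dx
 =\int_JwH\,dy-\sum_{i=1}^nb_iH(y_i),
 \qquad b_i=\frac{c_i\,t_i^{\tau(m-1)}}{m!}.
\end{equation}

\subsection{Proof of Proposition \ref{prop:transfer}(a)}

Let $s$ be given. By adding knots with zero coefficients, we may assume
that $y_1,\dots,y_n$ are distinct points in $(-h,h)$. For small
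$\varepsilon>0$ there is a real combination $H_\varepsilon$ of the first
$2n+1$ eigenfunctions of \eqref{bvp}, with $\|H_\varepsilon\|_2=1$, that
vanishes at all points $y_i$ and $y_i+\varepsilon$. By (O) it changes
sign at these points and nowhere else. We choose the sign so that
$H_\varepsilon\ge0$ outside the intervals $[y_i,y_i+\varepsilon]$. Along
a sequence $\varepsilon\to0$ we obtain a limit $H$ with
\[
 H\ge0,\qquad H(y_i)=0,\qquad\|H\|_2=1,\qquad
 \|L_mH\|_2\le\lambda:=\lambda_{m,2n+1}.
\]

The symbols of $M_m$ and $D^m$ are dominated by that of $L_m$. Hence
$\|M_mH\|_2\le\lambda$ and $\|H^{(m)}\|_2\le\lambda$. H\"older's
inequality on the Fourier side gives $\|H'\|_2\le\lambda^{1/m}$.
Therefore $\|H\|_\infty^2\le\|H\|_2\|H'\|_2\le\lambda^{1/m}$, and
\[
 \int_JH\,dy\ge\frac{\|H\|_2^2}{\|H\|_\infty}\ge\lambda^{-1/(2m)} .
\]
Since $w$ has constant sign, \eqref{duality} and the Cauchy--Schwarz
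inequality lead to
\[
 m!\,\lambda^{-1/(2m)}\min_I|w|\le C\lambda\,\|f-s\|_{L^2(I)} .
\]
Part (a) follows. \qed

\begin{remark}
The bound is in $L^2$, so it passes to $L^2$ limits of the splines
\eqref{spline}. Our results are therefore unchanged if multiple knots are
allowed and counted with their multiplicity. They also hold for the
$L^q$ norm with $2\le q\le\infty$.
\end{remark}

\subsection{Proof of Proposition \ref{prop:transfer}(b)}

Let $\psi_1,\psi_2,\ldots$ be the eigenfunctions of \eqref{bvp} with
$m-2$ in place of $m$. Let $V_r$ be the span of the constant $1$ and of
primitives of $\psi_1,\dots,\psi_{r-1}$. By (O) and Rolle's theorem,
$V_r$ is a Chebyshev space of dimension $r$ on $J$.

There are $y_1,\dots,y_n\in J$ and real numbers $b_1,\dots,b_n$ such that
\begin{equation}\label{quadrature}
 \int_Jwv\,dy=\sum_{i=1}^nb_iv(y_i)\ \text{ for }v\in V_r,\qquad
 \sum_{i=1}^n|b_i|\le\int_J|w|\,dy .
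\end{equation}
If $w$ has no zeros and $r=2n$, this follows from (G), because $1\in V_r$.
For general $w$ and $r=n-1$, note that the functional $v\mapsto\int wv$
is $\int|w|$ times a point in the convex hull of the functionals
$v\mapsto\pm v(y)$, $y\in J$. Then \eqref{quadrature} follows from
Carath\'eodory's theorem.

We take the knots $t_i$ and the coefficients $c_i$ that correspond to
$y_i$ and $b_i$, and it remains to choose $P$. A function in $L^2(I)$ is
orthogonal to the polynomials of degree less than $m$ if and only if it
equals $G^{(m)}$ for some $H\in W_0^m$. Such functions are dense among the
$L^1$ functions with the same orthogonality. By duality and
\eqref{duality},
\begin{equation}\label{dual2}
 \min_P\|f-s\|_\infty
 =m!\,\sup\left|\int_JwH\,dy-\sum_{i=1}^nb_iH(y_i)\right|,
\end{equation}
where the supremum is over real $H\in W_0^m$ with $\|M_mH\|_1\le1$.

Take such an $H$. The function $Y=L_{m-2}H'$ satisfies
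\[
 Y'+\tau(m-1)Y=M_mH,\qquad Y(-h)=0 .
\]
Thus $\|Y\|_\infty\le1$ and $\|Y\|_2\le\sqrt{2h}$. Since
$H'\in W_0^{m-2}$, its $L^2$ distance to the span of
$\psi_1,\dots,\psi_{r-1}$ is at most $\sqrt{2h}/\lambda_{m-2,r}$. After
integration we find $v\in V_r$ with
$\|H-v\|_\infty\le2h/\lambda_{m-2,r}$. By \eqref{quadrature}, the
supremum in \eqref{dual2} is then at most
$8h^2\max_I|w|/\lambda_{m-2,r}$. \qed

\section{Remaining proofs}\label{sec:final}

\subsection{Proof of Theorem \ref{thm:main}}

We insert Theorem \ref{thm:eig} into Proposition \ref{prop:transfer}.
Since $\Lambda$ is smooth, a bounded change of $m$ and $j$ changes
$m\Lambda(j/m)$ by a bounded amount. Also $m!/(m-2)!\le m^2$ and
$\lambda_{m,2n+1}^{1/(2m)}=\mathcal O(\sqrt m)$. Both parts of the
theorem follow. \qed

\subsection{Proof of Corollary \ref{cor:examples}}

In part (a) we have $w=1$ and $w=e^x/m!$, respectively. For a Markov
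function and $\varepsilon>0$ we have on $[a,b]$
\begin{equation}\label{markovw}
 \frac{\mu([-\varepsilon,0])}{b+\varepsilon}
 \left(\frac{a}{a+\varepsilon}\right)^m
 \le|w(x)|=\int\frac{x^m\,d\mu(t)}{(x-t)^{m+1}}\le f(a).
\end{equation}
Hence $|w|^{1/m}\to1$ uniformly on $I$. The same holds for $\log x$,
where $|w|=1/m$, and for $x^\sigma$, where $w=\binom{\sigma}{m}x^\sigma$.
In all cases Theorem \ref{thm:main}(a) applies. \qed

\subsection{Proof of Theorem \ref{thm:optimal}}

(a) By Proposition \ref{prop:rate}, the function
$(1+\gamma)\Lambda'(\gamma)-\Lambda(\gamma)$ is strictly decreasing, and
it tends to $+\infty$ as $\gamma\to0$. It has the same sign as the
derivative of $\Lambda(\gamma)/(1+\gamma)$. This quotient is positive and
tends to $0$ as $\gamma\to\infty$. It therefore has a unique maximum
point $\gamma_*>0$, and
\[
 \theta:=\max_{\gamma>0}\frac{\Lambda(\gamma)}{1+\gamma}
 =\Lambda'(\gamma_*)>\Lambda(0+).
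\]
By parts (b) and (c) of Proposition \ref{prop:rate}, it suffices to show
that $-\frac1N\log\Err_N^*(f)\to\theta$. Corollary \ref{cor:examples}(b),
with $2n/m\to\gamma_*$ and $(m+2n)/N\to1$, shows that the lower limit is
at least $\theta$.

For the upper limit, let $(m,n)$ be a minimizing pair for each $N$. Since
$\Err_{m,n}$ does not increase with $n$, we may assume that
$m+2n\ge N-1$. We pass to a subsequence along which
$2n/m\to\gamma\in[0,\infty]$. If $0<\gamma<\infty$, then
$-\frac1N\log\Err_{m,n}(f)\to\Lambda(\gamma)/(1+\gamma)\le\theta$. If
$\gamma=0$, then $m/N\to1$, and for every $\varepsilon>0$ we eventually
have $\Err_{m,n}\ge\Err_{m,\lceil\varepsilon m\rceil}$. So the upper
limit is at most $\Lambda(0+)<\theta$.

If $\gamma=\infty$, then $m=o(N)$. Here we use the rough bound
\begin{equation}\label{rough}
 \lambda_{m,j}\le\big(C(m+j)\big)^m,\qquad m,j\ge1 .
\end{equation}
To prove it, take the $j$ B-splines of degree $m$ on the uniform grid in
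$J$ with step $\eta=2h/(m+j)$. They belong to $W_0^m$. A combination $H$
of them has the Fourier transform
\[
 t(\eta\xi)\left(\frac{\sin(\eta\xi/2)}{\eta\xi/2}\right)^{m+1},
\]
where $|t|$ is $2\pi$-periodic. We bound $\|H\|_2$ from below by
integrating over $|\eta\xi|\le\pi$ only. We bound $\|H^{(m)}\|_2$ from
above with the identity $\sum_k\sin^2\xi/(\xi+k\pi)^2=1$. This gives
$\|H^{(m)}\|_2\le\frac\pi2(\pi/\eta)^m\|H\|_2$. The symbol of $L_m$ is at
most $2^m(|\xi|^m+m^m)$ in modulus, and \eqref{rough} follows.

Now Proposition \ref{prop:transfer}(a), together with \eqref{rough} and
\eqref{markovw} for $\varepsilon=1$, yields
\[
 -\log\Err_{m,n}(f)\le m\log\frac{CN}{m}+C\log N=o(N),
\]
where $C$ may depend on $f$. This completes the proof of (a).

\medskip

(b) Let $0<\varepsilon<1$. For $x\in[a,b]$ the disk
$|z-x|\le(1-\varepsilon)x$ is contained in the disk
$|z-b|\le b-\varepsilon a$, on which $f$ is bounded. By Cauchy's
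estimates, $\limsup_m\max_I|w|^{1/m}\le1$. We apply Theorem
\ref{thm:main}(b) with $n/m\to\gamma$ and $(m+2n)/N\to1$, and find
\[
 \limsup_{N\to\infty}\Err_N^*(f)^{1/N}
 \le\exp\left(-\frac{\Lambda(\gamma)}{1+2\gamma}\right)
\]
for every $\gamma>0$. Since $\Lambda'(0+)=+\infty$, we have
$\Lambda(\gamma)/(1+2\gamma)>\Lambda(0+)$ for small $\gamma$. Part (b)
then follows from Proposition \ref{prop:rate}(c). \qed

\end{document}
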